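# Exact Learning Curve of Dictionary Learning beyond the Sparse Recovery Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the learning of a random $M\times N$ dictionary from $P$ signals with Bernoulli–Gaussian coefficients of density $\rho$. Replica calculations predict that $O(N)$ samples suffice when $\alpha=M/N$ is large enough, and they classify the region $\alpha<\rho$ as unlearnable. We solve the problem in that region in the limit of strong overcompleteness, proving exact formulas for the mutual information and for the smallest dictionary error attainable by any learner. The dictionary appears through a first-order transition at $P/N\simeq\lambda_{\rm c}\,\rho^2/[(1-\rho)^2\alpha^3]$, where $\lambda_{\rm c}$ is an explicit function of $\alpha/\rho$. It follows that $O(N)$ samples determine every atom to any fixed accuracy, for all $\alpha>0$ and $0<\rho<1$.

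## Introduction

Many signals are combinations of a small fraction of the elements, or atoms, of a suitable dictionary. Inferring the atoms from examples is called dictionary learning (DL) [1]. In its basic form, one observes $Y=DX$, where both the $M\times N$ dictionary $D$ and the sparse $N\times P$ matrix $X$ are unknown.

The central statistical question is how large $P$ must be. The first uniqueness theorem needed combinatorially many samples [2]. Sakata and Kabashima [3] argued by the replica method that $P=O(N)$ suffices when $\alpha=M/N$ lies above a curve strictly above the density $\rho$ of $X$. A Bayesian calculation extended this prediction to $\alpha>\rho$, with perfect recovery at $P/N=\alpha/(\alpha-\rho)$ [4,5]. Both phase diagrams [3,4] mark $\alpha<\rho$ as impossible, since $X$ is undetermined there even for known $D$.

The formula of [4,5] was later found to rest on an incorrect Gaussian assumption [6]. For a symmetric version of the problem, a first-order transition has been conjectured [7]. Rigorous sample bounds are available for complete dictionaries [8], for sublinear sparsity [9], and for independent component analysis [10]. To our knowledge, neither a sharp threshold nor the optimal error has been established for $\alpha<\rho$.

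Here we determine both, in the limit $N\to\infty$ followed by $\alpha\to0$, with no replica ansatz. As a consequence, the dictionary can be learned to any prescribed accuracy from $O(N)$ samples without the restriction on $M/N$ made in [3].

## Problem setting

The entries of $D=(d_1,\dots,d_N)$ are independent $\mathcal N(0,1/M)$ variables. The samples are $y_l=Dx_l$, $l\le P=\gamma N$. The coefficients are independent, each being the product of a Bernoulli($\rho$) variable and a standard Gaussian. The parameters are known to the learner.

We measure performance by the optimal overlap
$$m_D=\sup_{\hat D}\ \mathbb E\max_\Pi\frac1N{\rm Tr}(D^{\rm T}\hat D\Pi).$$
Here $\hat D(Y)$ ranges over all estimators with $\|\hat D\|_F^2=N$, and $\Pi$ over signed permutation matrices. The optimal mean square error per atom is $\epsilon_D=2(1-m_D)$.

Define
$$h=\frac\alpha\rho,\qquad \kappa=\rho(1-\rho)h^2,\qquad \lambda=\frac{P\kappa^2}{M}=\frac{\gamma\alpha^3(1-\rho)^2}{\rho^2}.\tag{1}$$
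The symbol ${\rm Lim}$ denotes a double limit. First $N\to\infty$ at fixed $\alpha,\rho,\gamma$, taking either the upper or the lower limit. Then $\alpha\to0$ at fixed $\lambda>0$, with $\rho$ bounded away from 1 and $h\to h_0\in[0,1)$. This covers fixed $\rho$, densities proportional to $\alpha$, and all scales in between.

## Statistical mechanics approach

The role of the free energy is played by the mutual information $I(D;Y|\Sigma)$, where $\Sigma=DD^{\rm T}$.

One convention is needed to keep it finite, because an exponentially rare sample with fewer than $M$ active atoms carries infinite information. We replace any $x_l$ with fewer than $(\alpha+\rho)N/2$ nonzero entries by an isotropic Gaussian vector, scaled so that the coefficient variance remains $\rho$. With probability tending to one no sample is changed, so the limits of $m_D$ are unaffected.

Let $c_r=4^{-r}\binom{2r}{r}$, and define
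$$\xi(q)=\sum_{r\ge2}c_rh_0^{2r-4}q^{2r}=\frac1{h_0^4}\Big[\frac1{\sqrt{1-h_0^2q^2}}-1-\frac{h_0^2q^2}2\Big],\tag{2}$$
which equals $3q^4/8$ at $h_0=0$. Set
$$\phi(q)=\lambda\xi(q)+q+\ln(1-q),\qquad \lambda_{\rm c}=\min_{0<q<1}\frac{-q-\ln(1-q)}{\xi(q)}.\tag{3}$$
For $\lambda\ne\lambda_{\rm c}$, the potential $\phi$ has a unique maximizer $q_*$ on $[0,1)$.

**Theorem.** *For every $\lambda>0$,*
$${\rm Lim}\ \frac{I(D;Y|\Sigma)}{MN}=\frac12\big[\lambda\xi(1)-\max_q\phi(q)\big].\tag{4}$$
*For every $\lambda\neq\lambda_{\rm c}$,*
$${\rm Lim}\ m_D=\sqrt{q_*},\tag{5}$$
*and the same holds if the learner is also given $\Sigma$. If $\lambda>\lambda_{\rm c}$ and $\delta>0$, then for all sufficiently small $\alpha$ there is an estimator with unit columns such that, with probability tending to one and after relabeling, $|\langle\hat d_k,d_k\rangle|\ge\sqrt{q_*}-\delta$ for every $k$.*

The proof is in the Appendix. We bound the information from below, one atom at a time, and construct an estimator with overlap $\sqrt{q_*}$. We then show that any attained overlap limits the information in later samples. A better estimator would therefore make the total information smaller than the lower bound.

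This last step follows the area arguments of coding theory and compressed sensing [11]. We also use Lindeberg replacement [12] and Guerra's interpolation at fixed overlap, as in [13].

## Physical implications

Equation (3) is the potential of a single spherical spike in a mixed Gaussian tensor model; see [14] for the pure case. Although our data are noiseless, each atom experiences the others as noise.

The form of $\xi$ has a simple interpretation. After whitening, switching on one atom raises the variance in its direction by $h$. The likelihood ratios of two such perturbations, in directions with overlap $q$, have inner product $(1-h^2q^2)^{-1/2}$. The quadratic term is absent from (2) because it describes only $\Sigma$, whose $O(M^2)$ parameters are negligible compared with $MN$. A similar separation of the quadratic term is used heuristically for wide neural networks in [15].

The optimal learner is a form of projection pursuit [16]. It forms the empirical covariance $\hat C$ of the first $P_0=\lceil\sqrt\kappa P\rceil$ samples and evaluates
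$$H(u)=\kappa\sum_{l>P_0}\psi\big(\langle u,\hat C^{-1/2}y_l\rangle\big),\qquad |u|=1,\tag{6}$$
for a suitable bounded function $\psi$. The near-maximizers of $H$ form exactly $N$ clusters, and the learner outputs one point from each. Our choice of $\psi$ is motivated by the description of spin glass states as maxima on a sphere of radius $\sqrt{q_*}$ [17].

## Actual solutions

*Failure solution.* For $\lambda<\lambda_{\rm c}$ we have $q_*=0$, and every learner has vanishing overlap.

*Informative solution.* For $\lambda>\lambda_{\rm c}$, $q_*$ is the larger positive root of $\lambda\xi'(q)=q/(1-q)$. It exceeds $2/3$, so the transition is discontinuous. It occurs at
$$\gamma_{\rm c}\simeq\lambda_{\rm c}\frac{\rho^2}{(1-\rho)^2\alpha^3}.\tag{7}$$
At fixed $\rho$ we have $h_0=0$ and $\lambda_{\rm c}\approx5.27$, and $m_D$ jumps from 0 to about 0.90. For large $\lambda$, the limiting error is $\epsilon_D\simeq1/(\lambda\xi'(1))$.

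The replica symmetric calculation [4] predicts that the failure solution becomes unstable at $\gamma=1/\alpha$. Equation (7) shows that, at fixed $\rho$, failure persists up to order $\alpha^{-3}$.

The Theorem also has consequences outside its scaling regime.

**Corollary.** *(a) For all $\alpha>0$, $0<\rho<1$ and $\delta>0$, there is a finite $\gamma$ such that $\gamma N$ samples determine every atom within distance $\delta$, up to signs and order, with probability tending to one. (b) If $h\to h_0\in[1,\infty)$ in the double limit, then ${\rm Lim}\ m_D=1$ for every $\lambda>0$.*

*Proof.* The learner can draw extra Gaussian atoms and add their own Bernoulli–Gaussian combinations to the data. This lowers $\alpha$ at fixed $\rho$. Once all atoms are accurately estimated, the added ones can be recognized and discarded, because distinct atoms are nearly orthogonal.

For (a), take $h_0=0$ in the Theorem, choose $\lambda$ so that $q_*$ is close to 1, and lower $\alpha$ to a sufficiently small constant.

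For (b), lower $h$ to $h'<1$. The new value of $\lambda$ stays bounded below as $h'\uparrow1$. The square-root singularity of (2) then dominates the logarithm in (3), so $q_*\to1$. ∎

## Summary and discussion

We have obtained the sharp threshold and the optimal learning curve of strongly overcomplete DL when the active atoms outnumber the dimensions. Learning the dictionary from $O(N)$ samples does not require that the coefficients be recoverable.

The formulas are exact only as $\alpha\to0$. They concern the optimal learner rather than the constrained least-squares rule of [3], and our estimator uses exhaustive search. We make no claim about the zero-error threshold for $\alpha>\rho$. The learning curve at fixed $\alpha$ and the sample size needed by efficient algorithms are natural next questions.

## Appendix: Derivation of eqs. (4) and (5)

We write $o_N(1)$ for terms that vanish as $N\to\infty$ at fixed $\alpha$, and $o(1)$ for terms that vanish under ${\rm Lim}$. "With high probability" (w.h.p.) means with probability $1-o_N(1)$. Constants $C,c$ may depend on $\lambda$, $h_0$ and the test function, but not on $\alpha$ or $N$. The symbol $Z$ denotes a standard Gaussian variable, $z$ a standard Gaussian vector, and $du$ the uniform probability measure on the unit sphere. Note that $\kappa\le\alpha$.

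### A. Two quoted results

**Linear estimation** ([18], Theorem 1, linear channel). Let $x$ have i.i.d. Bernoulli–Gaussian entries, and let $I_0(r)=I(x_1;\sqrt r\,x_1+Z)$. For $\sigma>0$,
$$\lim_{N\to\infty}\frac{I(x;Dx+\sigma z|D)}N=\inf_{0\le v\le\rho}\sup_{r\ge0}\Big\{I_0(r)-\frac{rv}2+\frac\alpha2\ln\Big(1+\frac v{\alpha\sigma^2}\Big)\Big\}.\tag{8}$$

**Spherical ground states** ([19], Theorem 1 and Proposition 1). Let $G$ be a centered Gaussian field on the unit sphere of $\mathbb R^M$ with covariance $M\zeta(\langle u,u'\rangle)$. Suppose $\zeta$ has nonnegative Taylor coefficients and radius of convergence above 1. Then ${\rm GS}=\lim M^{-1}\mathbb E\max G$ satisfies
$${\rm GS}\le\frac12\Big[\zeta'(0)\chi(0)+\int_0^1\Big(\zeta''\chi+\frac1\chi\Big)\Big]\tag{9}$$
for every positive, concave, nonincreasing $\chi$. Constant $\chi$ gives ${\rm GS}\le\sqrt{\zeta'(1)}$, and equality holds if $\zeta''(1)\le\zeta'(1)$.

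The linear term of $\zeta$ is the external field of [19], after a rotation. The faster coefficient decay assumed there is removed by truncating the series, since the tail field has small supremum by the Sudakov–Fernique inequality.

### B. The potential

We have $\phi'(q)>0$ exactly when $q/\xi'(q)<\lambda(1-q)$. The function $q/\xi'(q)$ is strictly convex. For $h_0=0$ this is immediate. Otherwise put $b=\sqrt{1-h_0^2q^2}$. Its derivative is $-3h_0^3b\sqrt{1-b^2}/(1-b^3)^2$, whose modulus has logarithmic derivative in $b$ equal to
$$\frac1b+\frac1{2(1+b)}+\frac3{2(1-b)}-\frac{2(1+2b)}{1+b+b^2}>0 .$$
Thus $\phi$ has at most one positive local maximum, and $q_*$ is unique and continuous for $\lambda\ne\lambda_{\rm c}$.

If $q=q_*>0$, then $\phi(q)\ge0$ and $\phi'(q)=0$ give
$$\frac{q^2}2+\frac{q^3}3+\frac{q^4}4\le\lambda\xi(q)\le\frac{q\lambda\xi'(q)}4=\frac{q^2}{4(1-q)}.$$
Hence $(1-q)(2+4q/3+q^2)\le1$. The left side is decreasing and equals $10/9$ at $q=2/3$, so $q_*>2/3$.

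Let $i(\lambda)$ denote the right side of (4). The envelope theorem gives
$$i(\lambda)=\frac12\int_0^\lambda[\xi(1)-\xi(q_*(\lambda'))]\,d\lambda'.\tag{10}$$

### C. Whitening and test functions

Put $B=(\alpha\Sigma)^{-1/2}D$, with columns $b_k$, so that $BB^{\rm T}=I/\alpha$. Given its support indicators $s_k$, a whitened sample $w=(\rho\Sigma)^{-1/2}y$ is Gaussian with covariance
$$I+\Delta,\qquad\Delta=h\sum_k(s_k-\rho)b_kb_k^{\rm T}.$$
The convention on rare samples has exponentially small effects, except on the entropies in part G, where we treat it explicitly.

Call $B$ *regular* if
$$|\langle b_i,b_j\rangle-\delta_{ij}|\le N^{-1/3}\ \text{ for all }i,j,\qquad\max_{|J|\le4M}\|B_J\|^2\le C\ln(1/\alpha),\tag{11}$$
where $B_J$ is the submatrix with columns in $J$.

Regularity holds w.h.p. The first condition follows from concentration for the Haar projection $\alpha B^{\rm T}B$. The second follows from the standard estimates $\|\alpha\Sigma-I\|\le3\sqrt\alpha$ w.h.p. and
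$$\mathbb P\big(\|D_J\|>1+\sqrt{|J|/M}+t\big)\le e^{-Mt^2/2},$$
with a union bound. These estimates also give, w.h.p., $\max_k|b_k-d_k|\le C\sqrt\alpha$ and $\|I+\Delta\|\le C$ for all $P$ samples.

Let $B$ be regular and $|u|=1+o_N(1)$. Write $a_k=\langle u,b_k\rangle$ and $J(u)=\{k:|a_k|>N^{-1/10}\}$. Since $\sum_ka_k^2=|u|^2/\alpha$, we have $|J(u)|\le2N^{1/5}/\alpha$. By (11), the corresponding Gram matrix is $I+o_N(1)$ in operator norm. Therefore
$$m(u)^2:=\sum_{k\in J(u)}a_k^2\le1+o_N(1),\qquad\sum_{k\notin J(u)}a_k^4=o_N(1).\tag{12}$$
In particular $\|B^{\rm T}u\|_4\le1+o_N(1)$. For two such vectors it follows that
$$\mathbb E_s(u^{\rm T}\Delta u')^2=\kappa\sum_ka_k^2a_k'^2\le2\kappa.\tag{13}$$

Let $\psi_n$ be the coefficients of a function $\psi$ in the orthonormal Hermite basis. Put $\|\psi\|_*^2=\sum_nn\psi_n^2=\mathbb E\psi'(Z)^2$. For $0<t\le1$, define $\psi^{(t)}$ by
$$\psi^{(t)}_{2r}=\sqrt{c_r}\,h_0^{r-2}t^r\qquad(r\ge2),$$
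with all other coefficients zero.

Call $\psi$ *admissible* if it is a finite linear combination of functions $\cos\omega x$ and $\psi_0=\psi_2=0$. Admissible functions approximate $\psi^{(t)}$ in $\|\cdot\|_*$. Indeed, by Fourier uniqueness, sines span a dense subspace of the odd functions in Gaussian $L^2$. Approximate the derivative and integrate, then restore the two constraints with a constant and a small multiple of $\cos x$.

For admissible $\psi$, the function $\Psi(V)=\mathbb E\psi(\sqrt VZ)$ is a finite sum of exponentials, and
$$\Psi(1+x)=\sum_{r\ge2}\sqrt{c_r}\,\psi_{2r}x^r.$$

**Lemma 1.** *Let $B$ be regular, $|u|=1$, $U=u^{\rm T}\Delta u$ and $\nu=1+O(\kappa^{3/4})$. Uniformly in $u$ and in bounded $t$,*
$$\mathbb E_s\Psi(\nu+tU)=\kappa\Big[\sum_k\sum_{r\ge2}\sqrt{c_r}\,h_0^{r-2}t^r\psi_{2r}a_k^{2r}+o(1)\Big].\tag{14}$$
*This expansion may be differentiated in $t$.*

*Proof.* Let $\ell(x)=\ln(1-\rho+\rho e^{-x})+\rho x$. Then $\ell(0)=\ell'(0)=0$. For complex $x=O(h)$ we have $\ell''(x)=\rho(1-\rho)e^{-x}(1+O(\alpha))$. For bounded complex $\tau$, eq. (12) therefore gives
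$$\mathbb E_se^{-\tau U}=\exp\sum_k\ell(\tau ha_k^2)=1+\frac\kappa{h^2}\sum_k\big(e^{-\tau ha_k^2}-1+\tau ha_k^2\big)+O(\alpha\kappa).$$
Sum over the exponentials in $\Psi$. The constant term is $\Psi(\nu)=O(\kappa^{3/2})$. In the remaining terms, replacing $\nu$ by 1 and $h$ by $h_0$ costs $o(\kappa)$. This proves (14) for complex $t$, and Cauchy's estimate permits differentiation. ∎

### D. Gaussian comparison

Let $G_t$ be the centered Gaussian field with covariance $M\lambda\xi(t\langle u,u'\rangle)$.

**Lemma 2.** *Fix $t\in(0,1]$ and $\delta>0$. There is an admissible $\psi$ such that the following holds for small $\alpha$. Define $H^\circ$ by*
$$H(u)=M\lambda\sum_k\xi(\sqrt t\,a_k)+H^\circ(u).$$
*For any family of $e^{o_N(1)N}$ nonempty Borel sets $A$ determined by $D$, w.h.p. all of them satisfy*
$$\Big|\sup_AH^\circ-\mathbb E\sup_AG_t\Big|\le\delta M,\qquad\Big|\ln\int_Ae^{H^\circ}du-\mathbb E\ln\int_Ae^{G_t}du\Big|\le\delta M.$$
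*The expectations are over $G_t$, and the second bound concerns sets of positive measure.*

*Proof.* **Whitening.** Given the supports, the first $P_0$ whitened samples are Gaussian with bounded covariances. Their average covariance is $I+o_N(1)$, because all activation frequencies converge uniformly to $\rho$. The standard net bound then puts their empirical covariance within $C\sqrt{M/P_0}=O(\kappa^{3/4})$ of $I$. Since $\Sigma$ has bounded condition number,
$$\hat C^{-1/2}y_l=Tw_l,\qquad\|T-I\|=O(\kappa^{3/4})$$
w.h.p. Condition on such a $T$ and on $D$ with regular $B$. The summands of (6) are now i.i.d. and bounded.

**Moments.** Apply Lemma 1 to the direction of $T^{\rm T}u$, with both of its parameters equal to $|T^{\rm T}u|^2$. The $\ell_4$ bound following (12) lets us replace this direction by $u$. Since $\sum_r\psi^{(1)}_{2r}\psi^{(t)}_{2r}a^{2r}=\xi(\sqrt t\,a)$, we obtain
$$\sup_u|\mathbb EH^\circ(u)|\le M\big(C_0\|\psi-\psi^{(t)}\|_*+o(1)\big),$$
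where $C_0$ does not depend on $\psi$.

The expectation of a product of two cosines of Gaussian variables is Lipschitz in their covariance matrix. By (13), the field $\psi(\langle u,Tw\rangle)$ thus has covariance
$$\sum_r\psi_{2r}^2\langle u,u'\rangle^{2r}+O(\sqrt\kappa).$$
Let $g_l$ be independent Gaussian fields with this covariance, without the error term.

**Discretization.** Partition the sphere into at most $(C/\kappa^2)^M$ cells of diameter $\kappa^2$, and evaluate each field at one point per cell. W.h.p. the whitened data matrix has norm at most $C\sqrt P$. Then $H$ and its mean have Lipschitz constant at most $C\kappa P$, so the error is $O(\kappa M)$. Dudley's bound gives the same estimate in expectation for $\kappa\sum_lg_l$.

For a discretized field $f$, consider $F(f)=\beta^{-1}\ln\sum_u\pi_ue^{\beta f(u)}$. For the integral, take $\beta=1$ and let $\pi_u$ be the measure of the cell's intersection with $A$. For the supremum, take $\beta=\kappa^{-1/4}$ and let $\pi_u$ indicate that the cell meets $A$. In the latter case $F$ differs from the maximum by $O(M\kappa^{1/4}\ln(1/\kappa))$.

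**Replacement.** Replace the centered summands of $H$ by $\kappa g_l$, one at a time. The Hessian entries of $F$ have absolute sum at most $2\beta$. The third derivative in a direction $g$ is at most $8\beta^2\langle|g|^3\rangle$, where the brackets denote the current Gibbs average.

Along the Taylor segment this average is tilted by $e^{\theta g}$, with $0\le\theta\le\beta\kappa\le1$. By Jensen's inequality it is at most
$$\langle|g|^3e^{\theta g}\rangle_0\,\langle e^{-\theta g}\rangle_0,$$
where the untilted measure is independent of $g$. This has bounded expectation for both types of summand. The total change in $\mathbb EF$ is therefore at most
$$CP(\beta\kappa^{5/2}+\beta^2\kappa^3)=O(M\kappa^{1/4}).$$
One sample changes $F$ by at most $C\kappa$. The bounded differences inequality bounds the probability of a deviation $\delta M/4$ by $2e^{-c\delta^2M}$, which permits the union bound over $A$.

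Finally, build $\kappa\sum_lg_l$ and $G_t$ from the same pure $2r$-spin fields. The increments of their difference have variance at most $M\eta^2|u-u'|^2$, with $\eta=\sqrt\lambda\|\psi-\psi^{(t)}\|_*+o(1)$. By Sudakov–Fernique, its expected uniform norm is $O(\eta M)$. Choosing $\psi$ close to $\psi^{(t)}$ finishes the proof. ∎

We apply Lemma 2 to the following sets. Let $\mathcal V$ be a symmetric union of $1/N$-nets of the unit spheres in all spans of at most $2N^{1/5}/\alpha$ columns of $B$. Then $\ln|\mathcal V|=o_N(1)N$.

For each $u$, approximating the direction of $\sum_{J(u)}a_kb_k$ gives $v\in\mathcal V$ with $0\le\langle u,v\rangle=m(u)+o_N(1)$. If $J(u)$ is empty, use the direction of $\pm b_1$. Fix a small $\eta$ with $1/\eta$ an integer. Every $u$ then lies in a band
$$A(v,m)=\{u:m\le\langle u,v\rangle\le m+\eta\},\qquad m\in\{0,\eta,\dots,1-\eta\},$$
with $|m-m(u)|\le2\eta$. Moreover, (12) and the positivity of the coefficients of $\xi$ give
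$$\sum_k\xi(\sqrt t\,a_k)\le\xi(\sqrt t\,m(u))-c_2t^2m(u)^2\big(m(u)^2-\max_ka_k^2\big)+o_N(1).\tag{15}$$

### E. Lower bound on the information

Take $t=1$ in Lemma 2. On a band $A=A(v,m)$, interpolate between $G_1$ and the linear field $L(u)=\sqrt{M\lambda\xi'(m)}\,\langle z,u\rangle$. By Gaussian integration by parts, the derivative of $M^{-1}\mathbb E\ln\int_A$ along the interpolation is
$$\frac\lambda2\Big[\xi(1)-\xi'(m)-\mathbb E\langle\xi(R)-\xi'(m)R\rangle\Big],$$
where $R$ is the overlap of two Gibbs samples. Since $\xi$ is convex on $[-1,1]$, this is at most $\frac\lambda2[\xi(1)-\xi(m)-(1-m)\xi'(m)]$.

For the linear field, Laplace's method bounds $M^{-1}\mathbb E\ln\int_Ae^Ldu$, up to $o_N(1)$, by
$$\sup_b\Big\{b\sqrt{\lambda\xi'(m)}+\frac12\ln(1-m^2-b^2)\Big\}\le\frac12\big[m+\ln(1-m)+(1-m)\lambda\xi'(m)\big].$$
Here we bounded the logarithm by its tangent at $1-m$.

Adding these two bounds and the mean term $\lambda\xi(m)+O(\eta)$ from (15) gives $\frac12[\lambda\xi(1)+\phi(m)]+O(\eta)$. Summing over the bands, w.h.p.
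$$\frac1M\ln\int e^Hdu\le\frac12[\lambda\xi(1)+\max\phi]+O(\delta+\eta).$$

The direction $e_1=d_1/|d_1|$ is uniform on the sphere. Lemma 2 with $A=\{e_1\}$ gives $H(e_1)/M\ge\lambda\xi(1)-\delta-o(1)$ w.h.p. Since $H/M$ is bounded at fixed $\alpha$, both estimates hold in expectation. The Gibbs variational inequality gives
$$I(d_1;Y)\ge\mathbb EH(e_1)-\mathbb E\ln\int e^Hdu.$$
As $\delta$ and $\eta$ are arbitrary, $I(d_1;Y)\ge M(i(\lambda)-o(1))$.

Let $D_-$ consist of the first $N-2M$ atoms. Their independence implies
$$I(D;Y|\Sigma)\ge I(D_-;Y)-I(D_-;\Sigma)\ge(N-2M)\,I(d_1;Y)-I(D_-;\Sigma).$$
The last term equals $\mathcal H(W_N)-\mathcal H(W_{2M})$. Here $\mathcal H$ is differential entropy and $W_n$ is a standard $M\times M$ Wishart matrix with $n$ degrees of freedom.

The entry variances give $\mathcal H(W_N)\le\frac14M(M+1)\ln(CN)$. For $W_{2M}$, reveal the underlying Gaussian rows successively. Given the first $j-1$ rows, the new off-diagonal entries are Gaussian, with the previous Gram matrix as covariance. The expected log determinant of that matrix is at least $(j-1)\ln(cM)$. Given these entries too, the new diagonal entry is a shifted $\chi^2_{2M-j+1}$ variable.

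Hence $\mathcal H(W_{2M})\ge\frac14M(M+1)\ln(cM)$, and $I(D_-;\Sigma)\le CM^2\ln(1/\alpha)=o(MN)$. We conclude that
$$I(D;Y|\Sigma)\ge MN\,(i(\lambda)-o(1)).\tag{16}$$

### F. The estimator

Let $\lambda>\lambda_{\rm c}$, $q=q_*$ and $E_*=q+\lambda\xi(q)$. Take $t=q$ in Lemma 2. On the slice $\langle u,v\rangle=m$, the field $G_q$ has covariance function
$$\zeta(x)=\lambda\xi\big(p^2+(q-p^2)x\big),\qquad p=\sqrt q\,m.$$
We claim that its ground state energy satisfies
$$\lambda\xi(p)+{\rm GS}\le E_*-\tfrac12[\phi(q)-\phi(p)].\tag{17}$$

For $p\le q$, use (9) with
$$\chi(x)=\frac{1-\max\{p,\ p^2+(q-p^2)x\}}{q-p^2}.$$
Integrating by parts and using $(1-q)\lambda\xi'(q)=q$ gives
$$2\,{\rm GS}\le p+q+\lambda\xi(q)-\lambda\xi(p)+\ln\frac{1-p}{1-q},$$
which is (17).

For $q<p\le\sqrt q$, the bound ${\rm GS}\le\sqrt{\zeta'(1)}$ gives
$$\lambda\xi(p)+{\rm GS}\le E_*-[\phi(q)-\phi(p)]+\Big\{\ln\frac{1-q}{1-p}-p+\sqrt{\frac{q(q-p^2)}{1-q}}\Big\}.$$
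The braces vanish at $p=q$. They are nonincreasing in $p$, because $q(1-p)^2-(1-q)(q-p^2)=(p-q)^2\ge0$. Since $\phi(q)\ge\phi(p)$, this proves (17).

Define the observable set
$$\mathcal U=\{u:H(u)\ge M(E_*-2\delta)\}.$$
Each band is within $C\sqrt\eta$ of its slice. By Dudley's bound, their expected suprema differ by at most $\delta M$ for small $\eta$. Combining Lemma 2 with (15) and (17), w.h.p. every $u\in\mathcal U$ satisfies
$$\tfrac12[\phi(q)-\phi(\sqrt q\,m(u))]+\lambda c_2q^2m(u)^2\big(m(u)^2-\max_ka_k^2\big)\le5\delta .$$
The maximizer of $\phi$ is unique. Hence one coordinate satisfies $|a_k|=\sqrt q+o_\delta(1)$, and all the others are $o_\delta(1)$, where $o_\delta(1)\to0$ as $\delta\to0$. Assign $u$ to that index $k$.

Every index occurs. On the slice with $v=b_k/|b_k|$ and $m=\sqrt q$, the conditions $\phi'(q)=0$ and $\phi''(q)\le0$ give
$$\zeta''(1)=q^2(1-q)^2\lambda\xi''(q)\le q^2=\zeta'(1).$$
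Thus ${\rm GS}=q$. On this slice $\sum_j\xi(\sqrt q\,a_j)\ge\xi(q)-o_N(1)$. By Lemma 2, all $N$ such slices meet $\mathcal U$ w.h.p.

Two points assigned to the same index have absolute overlap at least $2q-1-o_\delta(1)$. Two points assigned to different indices have absolute overlap at most $1-q+o_\delta(1)$. Since $q>2/3$, the relation $|\langle u,u'\rangle|>1/3$ splits $\mathcal U$ into exactly these $N$ classes.

Output one point per class. As $|b_k-d_k|\le C\sqrt\alpha$, this proves the last assertion of the Theorem and gives
$$m_D\ge\sqrt{q_*}-o(1).\tag{18}$$
For $\lambda<\lambda_{\rm c}$, eq. (18) is trivial.

### G. Information in one sample

Let $w$ be a fresh whitened sample, whose coefficients are independent of $D$ and of some side information $\mathcal F$. Put
$$K(\mathcal F)=\mathbb E\,{\rm KL}\big({\rm law}(w|\mathcal F)\,\|\,\mathcal N(0,I)\big).$$
If $\mathcal F$ determines $\Sigma$, then
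$$I(D;y|\mathcal F)=K(D)-K(\mathcal F).\tag{19}$$

**Lemma 3.** $K(D)\le\frac12N\kappa^2(\xi(1)+o(1))$.

*Proof.* We have $K(D)=\frac12\mathbb E\ln\det(2\pi e\rho\Sigma)-\mathcal H(y|D)$. Choosing $r=1/(\sigma^2+v/\alpha)$ in (8) gives
$$\frac1N\mathcal H(y+\sigma z|D)\ge\frac\alpha2\ln2\pi+\inf_{r>0}\Big\{I_0(r)-\frac\alpha2\ln r\Big\}-o_N(1).$$
The convention on rare samples changes this entropy by $O(1)$, as one sees by conditioning on whether a replacement occurred.

Next, $\mathcal H(y+\sigma z|D)-\mathcal H(y|D)=I(z;y+\sigma z|D)$. Revealing the support $S$, which is independent of $z$, bounds this by $\frac{\sigma^2}2\mathbb E\,{\rm Tr}\,{\rm Cov}(y|D,S)^{-1}$. Our convention and the identity $\mathbb E\,{\rm Tr}(D_SD_S^{\rm T})^{-1}=M^2/(|S|-M-1)$ make this $O(\sigma^2N)$. We may therefore let $\sigma\to0$ after $N\to\infty$.

Writing the Wishart determinant as a product of $\chi^2$ variables and setting $r=h\tau$ yields
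$$\limsup_{N\to\infty}\frac{K(D)}N\le\sup_{\tau>0}\Theta(\tau),\qquad\Theta(\tau)=\frac\alpha2\ln\tau-\frac{1-\alpha}2\ln(1-\alpha)-I_0(h\tau).$$
Let $k(r)=\frac12\ln(1+\rho r)-I_0(r)$. This is the divergence of $\sqrt r\,x_1+Z$ from the Gaussian of equal variance. The function $\Theta(\tau)-k(h\tau)$ has maximum zero, at $\tau=1/(1-\alpha)$. Hence $\Theta(\tau)\le k(h\tau)$.

We show that $\Theta(\tau)\ge0$ forces $\tau\to1$. Conditioning on the support gives $I_0(r)\ge\frac\rho2\ln(1+r)$, so
$$1+\ln\tau\ge h^{-1}\ln(1+h\tau).$$
Since $h_0<1$, this confines $\tau$ to a fixed compact subset of $(0,\infty)$.

Put $\varphi(x)=(1+x)\ln(1+x)-x$, and let $L_r$ be the density of $\mathcal N(0,1+r)$ relative to $\mathcal N(0,1)$. For bounded $r$ and small fixed $\theta>0$, we have $\|L_r-1\|_{1+\theta}\le Cr$ and $\varphi(x)\le C|x|^{1+\theta}$. On the compact set, therefore,
$$k(h\tau)\le\mathbb E\varphi\big(\rho(L_{h\tau}-1)\big)=O(\alpha^{1+\theta}).$$
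Thus $2\Theta(\tau)/\alpha=1+\ln\tau-\tau+o(1)$, which forces $\tau\to1$.

It remains to evaluate $k(r)$ for $r=h(1+o(1))$. Let $1+f$ be the density of $(\sqrt r\,x_1+Z)/\sqrt{1+\rho r}$ relative to $\mathcal N(0,1)$. The nonzero Hermite coefficients of $f$ are
$$f_{2j}=\sqrt{c_j}\Big(\frac r{1+\rho r}\Big)^j\,\mathbb E(s_1-\rho)^j,\qquad j\ge2.$$
We have $|\mathbb E(s_1-\rho)^j|\le\rho(1-\rho)$, and either $h_0=0$ or $\rho\to0$. In both cases $f/\kappa\to\psi^{(1)}$ in $L^2$. Since $0\le\varphi(x)\le x^2$ and $\varphi(x)\sim x^2/2$ at zero, uniform integrability gives
$$k(r)/\kappa^2=\mathbb E\varphi(f)/\kappa^2\to\xi(1)/2.\qquad∎$$

### H. Effect of partial knowledge

**Lemma 4.** *Let $Q=N^{-1}\mathbb E\|\mathbb E[B|\mathcal F]\|_F^2$. Uniformly in $\mathcal F$,*
$$K(\mathcal F)\ge\tfrac12N\kappa^2(\xi(Q)-o(1)).$$

*Proof.* Let $w_t=\sqrt t\,w+\sqrt{1-t}\,z$. Let $\mathcal J_t$ be the expected Fisher information of ${\rm law}(w_t|\mathcal F)$ relative to $\mathcal N(0,I)$. De Bruijn's identity and integration by parts give
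$$K(\mathcal F)=\int_0^1\frac{\mathcal J_t}{2t}dt,\qquad\mathcal J_t\ge2\,\mathbb E[\langle w_t,f\rangle-{\rm div}f]-\mathbb E|f|^2\tag{20}$$
for any $\mathcal F$-measurable vector field $f(w_t)$ that is bounded with bounded derivatives.

Let $B',B''$ be independent posterior copies of $B$ given $\mathcal F$. The triple $(B,B',B'')$ is exchangeable. Fix $t$ and an admissible $\psi$, and choose
$$f(\cdot)=\kappa\,\mathbb E\Big[\sum_ib_i'\,\psi'(\langle b'_i,\cdot\rangle)\,\Big|\,\mathcal F\Big].$$
Given the three dictionaries and the support, the resulting expressions are $O(N)$ at fixed $\alpha$. We may therefore discard events of probability $o_N(1)$ and assume that all three dictionaries are regular. With this restriction, set
$$\mu_r=\frac1N\mathbb E\sum_{i,j}\langle b_i,b_j'\rangle^{2r}.$$
Keeping the diagonal terms and using Jensen's inequality gives $\mu_r\ge Q^{2r}-o_N(1)$. Equation (12) gives $\mu_r\le(1+o_N(1))^r$ for $r\ge2$.

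**Linear term.** Given the dictionaries and the support, $\langle b'_i,w_t\rangle$ has variance $V_i'=|b_i'|^2+tU_i'$, where $U_i'=b_i'^{\rm T}\Delta b_i'$. By Gaussian integration by parts, atom $i$ contributes $2\kappa t\,\partial_t\Psi(V_i')$. Lemma 1 gives
$$\mathbb E[\langle w_t,f\rangle-{\rm div}f]=N\kappa^2\Big[\sum_r2r\,\psi_{2r}\psi^{(t)}_{2r}\mu_r+o(1)\Big].\tag{21}$$

**Quadratic term.** We claim that
$$\mathbb E|f|^2=N\kappa^2\Big[\sum_r2r\,\psi_{2r}^2\mu_r+o(1)\Big].\tag{22}$$
Let $g',g''$ be centered jointly Gaussian variables with variances $V',V''$ and covariance $\Gamma$. Then
$$\mathbb E\sin(\omega g')\sin(\omega'g'')=e^{-(\omega^2V'+\omega'^2V'')/2}\sinh(\omega\omega'\Gamma).$$
Separating the linear term of $\sinh$ shows that
$$\mathbb E\psi'(g')\psi'(g'')=4\Psi'(V')\Psi'(V'')\,\Gamma+\Gamma^3\,\Omega(V',V'',\Gamma),\tag{23}$$
where $\Omega$ is bounded and Lipschitz on the cone of covariance matrices.

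Put $R_{ij}=\langle b_i',b_j''\rangle$ and $\Delta_{ij}=b_i'^{\rm T}\Delta b_j''$, and define $U_j'',V_j''$ from $B''$ as above. Then $\kappa^{-2}\mathbb E|f|^2$ is the expected sum over $i,j$ of $R_{ij}$ times (23), evaluated at $\Gamma_{ij}=R_{ij}+t\Delta_{ij}$.

Let $A'_{ik}=\langle b_i',b_k\rangle^2$, and define $A''$ likewise. Split $A'=A'_++A'_-$ according to whether an entry exceeds $N^{-1/5}$. By (12), the row and column sums of $A'_+$ are at most 2, and $\|A'_-\|_F^2=o_N(1)N$. The row and column sums of $A'_-$ are at most $2/\alpha$. These sums bound the operator norms, so $\|A'A''^{\rm T}\|_F^2\le CN$ for large $N$. The fourth moment formula for independent sums now gives
$$\mathbb E_s\sum_{i,j}\Delta_{ij}^4\le h^4\Big[\rho\sum_{i,j,k}A_{ik}'^2A_{jk}''^2+3\rho^2\|A'A''^{\rm T}\|_F^2\Big]\le C\alpha N.\tag{24}$$

Consider the cubic part of (23). Setting $\Delta=0$ changes its contribution by at most
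$$C\sum_{i,j}\Big[|R_{ij}|(|R_{ij}|+|\Delta_{ij}|)^2|\Delta_{ij}|+R_{ij}^4\big(|U_i'|+|U_j''|+|\Delta_{ij}|\big)\Big].$$
The row and column sums of $(R_{ij}^4)$ are at most 2. By (13), (24) and Hölder's inequality, the expectation of this error is $O(\alpha^{1/4}N)$. At $\Delta=0$, the Hermite expansion gives $\sum_{i,j,r}2r\psi_{2r}^2R_{ij}^{2r}+o_N(1)N$. This is the main term of (22).

The first part of (23) contributes ${\rm Tr}[\Lambda'(I+t\Delta)\Lambda'']$, where
$$\Lambda'=\sum_i2\Psi'(V_i')\,b_i'b_i'^{\rm T}$$
and $\Lambda''$ is defined likewise. Since $\Psi'(1)=0$, the coefficients are bounded by $C\min(1,|U_i'|+o_N(1))$. W.h.p.,
$$\sum_i|U_i'|\le2h\sum_k|s_k-\rho|+h\|A'_-(s-\rho)\|_1\le5M,$$
because the last norm has expectation at most $\sqrt N\|A'_-\|_F$.

After division by a constant, the absolute coefficients thus lie in $[0,1]$ and sum to at most $4M$. Such a vector is a convex combination of indicators of sets of size at most $4M$. By (11), $\|\Lambda'\|\le C\ln(1/\alpha)$. The trace norm of $\Lambda'$ is at most $CM$, so $\|\Lambda'\|_F^2\le CM\ln(1/\alpha)$, and likewise for $\Lambda''$. Since $\|I+t\Delta\|\le C$ w.h.p., this contribution is $O(N\alpha\ln(1/\alpha))=o(N)$. This proves (22).

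**Conclusion.** Insert (21) and (22) into (20), and complete the square in each Hermite coefficient:
$$\frac{\mathcal J_t}{N\kappa^2}\ge\sum_r2r\big(\psi_{2r}^{(t)}\big)^2Q^{2r}-\|\psi-\psi^{(t)}\|_*^2-o(1).$$
The sum equals $tQ\,\xi'(tQ)$, and the norm can be made arbitrarily small. For each $t$ the errors are uniform in $\mathcal F$. Since $\mathcal J_t\ge0$, the shortfall from $tQ\,\xi'(tQ)$ is at most $t\xi'(1)$. Dominated convergence in (20) proves the lemma. ∎

### I. Matching the bounds

Let $\mathcal F_p=(\Sigma,y_1,\dots,y_p)$, and let $\bar m_p$ be the optimal overlap given $\mathcal F_p$. The increments $\iota_p=I(D;y_{p+1}|\mathcal F_p)$ are nonincreasing, because the samples are i.i.d. given $D$.

Take an estimator within $1/N$ of $\bar m_p$, and let $\Pi$ be its best signed permutation. The entropy of $\Pi$ is at most $N\ln(2N)$. For $n=\lceil\sqrt N\rceil$ and a fresh sample $y$,
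$$n\,\iota_{p+n}\le I(D;y_{p+1},\dots,y_{p+n}|\mathcal F_p)\le N\ln(2N)+n\,I(D;y|\mathcal F_p,\Pi).$$

The aligned estimate $\hat D\Pi$ is determined by $\mathcal F=(\mathcal F_p,\Pi)$. Also,
$$\mathbb E\|D-B\|_F^2\le\alpha^{-1}\mathbb E\|\alpha\Sigma-I\|_F^2=M+1.$$
By Cauchy–Schwarz, the quantity $Q$ of Lemma 4 therefore satisfies $\sqrt Q\ge\bar m_p-o(1)$. Equation (19) and Lemmas 3 and 4 give, uniformly in $p$,
$$\iota_{p+n}\le\tfrac12N\kappa^2\big[\xi(1)-\xi(\bar m_p^2)+o(1)\big].$$

The first $n$ increments are each at most $K(D)$ and are negligible in total. Write $\bar m(\lambda')=\bar m_p$ for $p=\lfloor\lambda'M/\kappa^2\rfloor$. Summing the increments and using (16),
$$i(\lambda)-o(1)\le\frac{I(D;Y|\Sigma)}{MN}\le\frac12\int_0^\lambda\big[\xi(1)-\xi(\bar m(\lambda')^2)\big]d\lambda'+o(1).\tag{25}$$

By (18), $\bar m(\lambda')\ge m_D(\lambda')\ge\sqrt{q_*(\lambda')}-o(1)$ for every $\lambda'\ne\lambda_{\rm c}$. Together with (10) and bounded convergence, this shows that the right side of (25) is at most $i(\lambda)+o(1)$. This proves (4).

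Equation (25) then forces $\xi(\bar m^2)\to\xi(q_*)$ in $L^1$ on every bounded interval. The function $\bar m$ is nondecreasing, $\xi$ is strictly increasing on $[0,1]$, and $q_*$ is continuous away from $\lambda_{\rm c}$. Hence $\bar m\to\sqrt{q_*}$ at every $\lambda\ne\lambda_{\rm c}$. With (18), this proves (5). ∎

## References

[1] B. A. Olshausen and D. J. Field, *Vision Res.* **37** (1997) 3311.

[2] M. Aharon, M. Elad and A. M. Bruckstein, *Linear Algebra Appl.* **416** (2006) 48.

[3] A. Sakata and Y. Kabashima, *Statistical mechanics of dictionary learning*, arXiv:1203.6178.

[4] A. Sakata and Y. Kabashima, *Sample complexity of Bayesian optimal dictionary learning*, arXiv:1301.6199.

[5] F. Krzakala, M. Mézard and L. Zdeborová, *Proc. ISIT* (2013); Y. Kabashima, F. Krzakala, M. Mézard, A. Sakata and L. Zdeborová, *IEEE Trans. Inf. Theory* **62** (2016) 4228.

[6] A. Maillard, F. Krzakala, M. Mézard and L. Zdeborová, *J. Stat. Mech.* (2022) 083301.

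[7] J. Barbier, F. Camilli, J. Ko and K. Okajima, *Phys. Rev. X* **15** (2025) 021085.

[8] D. A. Spielman, H. Wang and J. Wright, arXiv:1206.5882; J. E. Cohen and N. Gillis, *SIAM J. Math. Data Sci.* **1** (2019) 518.

[9] A. Novikov and S. White, arXiv:2210.10855.

[10] A. Anandkumar, R. Ge and M. Janzamin, arXiv:1408.0553; A. Auddy and M. Yuan, *Large dimensional independent component analysis: statistical optimality and computational tractability* (2023).

[11] C. Méasson, A. Montanari and R. Urbanke, *IEEE Trans. Inf. Theory* **54** (2008) 5277; G. Reeves and H. D. Pfister, arXiv:1607.02524.

[12] S. Chatterjee, *Ann. Probab.* **34** (2006) 2061; F. Krzakala, J. Xu and L. Zdeborová, *Proc. ITW* (2016).

[13] A. El Alaoui and F. Krzakala, *Estimation in the spiked Wigner model: a short proof of the replica formula*, *Proc. ISIT* (2018).

[14] T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala and L. Zdeborová, *Proc. ISIT* (2017); A. Jagannath, P. Lopatto and L. Miolane, *Ann. Appl. Probab.* **30** (2020) 1910.

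[15] J. Barbier, F. Camilli, M.-T. Nguyen, M. Pastore and R. Skerk, *Statistical mechanics of extensive-width Bayesian neural networks near interpolation* (2025).

[16] A. Hyvärinen, *IEEE Trans. Neural Netw.* **10** (1999) 626; P. Reimann and C. Van den Broeck, *Phys. Rev. E* **53** (1996) 3989.

[17] E. Subag, *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576.

[18] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, *Proc. Natl. Acad. Sci. USA* **116** (2019) 5451; arXiv:1708.03395.

[19] W.-K. Chen and A. Sen, *Commun. Math. Phys.* **350** (2017) 129; arXiv:1512.08492.
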